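\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\vX}{\mathfrak X}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\nm}[1]{\langle #1\rangle}

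\title{Lie groups of singular foliations\\ and their quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every smooth singular foliation on a closed manifold is the Lie algebra of a regular Fr\'echet Lie group, namely the group of its flows. No condition is imposed on the singularities. The holonomy groupoid is a quotient of the action groupoid of this group. Quotients of singular foliations along submersions integrate to extensions of Lie groups, and quotients by compact groups give rise to actions of Fr\'echet Lie 2-groups on the holonomy groupoid.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A singular foliation, in the sense of Androulidakis and Skandalis \cite{AS}, is an involutive and locally finitely generated module of vector fields. In particular it is a Lie algebra, and one would like to integrate it. The holonomy groupoid of \cite{AS} does this, but it is a Lie groupoid only when the module is projective. In general it is a topological or diffeological object \cite{AZ2,GV}, to which the theorems of Lie theory do not apply directly.

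This is felt as soon as one asks about functoriality. Garmendia and Zambon \cite{GZ} attach a morphism of holonomy groupoids to a quotient of singular foliations. For a quotient by a group they find a Lie 2-group acting along the fibers of this morphism, but in general its orbits are too small.

In this paper we show that the lack of smoothness disappears when one passes from the groupoid to the group of flows.

\paragraph{Statement of results}
Let $\cF$ be a singular foliation on a closed manifold $M$. As a quotient of a free $C^\infty(M)$-module of finite rank, $\cF$ is a Fr\'echet Lie algebra. Let $\Inn(\cF)$ be the group of time-one flows of time-dependent elements of $\cF$. Our main result is that Lie's third theorem holds for $\cF$ (see Thm.~\ref{thm:main}):

\begin{thm*}
$\Inn(\cF)$ is a regular Fr\'echet Lie group with Lie algebra $\cF$.
\end{thm*}

\noindent Regularity gives Lie's second theorem, so that on simply connected covers this integration is functorial for all continuous Lie algebra morphisms (Cor.~\ref{cor:lie2}). The holonomy groupoid $\cH(\cF)$ is a quotient of the Fr\'echet Lie groupoid $\Inn(\cF)\ltimes M$ (Prop.~\ref{prop:hol}).

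Next suppose that $(M,\cF_M)$ is the quotient of a closed foliated manifold $(P,\cF)$ along a submersion. Let $\fp$ and $\fn$ consist of the projectable and of the vertical elements of $\cF$. The module $\fn$ need not be finitely generated. Still, we obtain (see Thm.~\ref{thm:quot}):

\begin{thm*}
The extension $0\to\fn\to\fp\to\cF_M\to0$ integrates to an open surjective morphism of regular Lie groups $\Inn(\fp)\to\Inn(\cF_M)$. Its kernel is an embedded Lie subgroup with Lie algebra $\fn$.
\end{thm*}

For quotients by a group, \cite{GZ} expects the induced morphism $\Xi$ of holonomy groupoids to come from a Lie 2-group action when $\fn$ is suitably regular. For compact groups, no regularity is needed if one admits Fr\'echet Lie 2-groups (see Prop.~\ref{prop:2gp}):

\begin{prop*}
A canonical Fr\'echet Lie 2-group acts on $\cH(\cF)$ along the fibers of $\Xi$. Its orbits are the fibers whenever $\ker\Xi$ is source connected.
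\end{prop*}

\paragraph{Earlier work and method}
For projective $\cF$, the first theorem follows from Debord's Lie groupoid \cite{D1} and the theorem of Schmeding and Wockel on groups of bisections \cite{SW}. Beyond that case there is a difficulty even if $\cF$ comes from a Lie groupoid. Then $\Inn(\cF)$ is a quotient of a group of bisections, and the usual quotient theorems concern locally exponential groups \cite{Ne,GN}. The Nash--Moser theorem \cite{Ha} does not apply directly either, since the syzygies of $\cF$ need not have a topological complement (Ex.~\ref{ex:cusp}).

We work in the space of paths, as in \cite{DK,CF,GV}, and look for a slice to the homotopies. A section is turned into a path by decomposing it according to its frequency along the leaves. This uses smoothing operators of the kind introduced in \cite{AS}, and estimates in the spirit of Bony's paraproducts \cite{Bo}. We obtain a family of slices. Each is controlled only in finitely many Sobolev norms, but all have the same size. We then replace the transition maps between slices by nearby flows which preserve every Sobolev class, and pass to the limit. This step is modeled on approximation by automorphisms in complex analysis \cite{AL}. The chart obtained in this way is injective because periods are bounded below, an idea due to Debord \cite{D2}.

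\paragraph{Conventions}
A map between open sets of Fr\'echet spaces is smooth if all its iterated directional derivatives exist and are continuous. A Lie group is regular \cite{Mi} if every smooth curve $[0,1]\to\mathfrak g$ is the right logarithmic derivative of a path starting at the unit, whose endpoint depends smoothly on the curve. As usual, the Lie algebra of a group of diffeomorphisms carries the negative of the bracket of vector fields. The \emph{velocity} of a path of diffeomorphisms $g_\lambda$ is $(\partial_\lambda g_\lambda)\circ g_\lambda^{-1}$.

\section{Integration of singular foliations by Lie groups}

We first recall what we need about flows. The main theorem is stated in \S\ref{ss:main}, and \S\ref{ss:hol} relates it to the holonomy groupoid.

\subsection{Background on singular foliations and their flows}\label{ss:back}

Throughout, $M$ is a compact manifold without boundary.

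\begin{defi}
A \textbf{singular foliation} on $M$ is a finitely generated $C^\infty(M)$-submodule $\cF\subset\vX(M)$ with $[\cF,\cF]\subset\cF$.
\end{defi}

Fix generators $X_1,\dots,X_k$, and write $[X_i,X_j]=\sum_l c_{ij}^lX_l$ with $c^l_{ij}=-c^l_{ji}$. Put
\[
E=C^\infty(M,\RR^k),\qquad \rho(a)=\sum a^iX_i,\qquad K=\ker\rho .
\]
We give $\cF=E/K$ the quotient Fr\'echet topology, which does not depend on the generators. The inclusion $\cF\to\vX(M)$ is continuous, but its image need not be closed. The skew-symmetric bracket
\[
[a,a']=\rho(a)a'-\rho(a')a+c(a,a')
\]
on $E$ satisfies $\rho[a,a']=[\rho a,\rho a']$. Hence $[E,K]\subset K$, and the Jacobi identity holds modulo $K$.

Two general facts will be used.
\begin{itemize}
\item A continuous linear surjection of Fr\'echet spaces induces open surjections on the spaces of continuous curves and of smooth curves on $[0,1]$ \cite{Mic,Tr}.
\item If $f\circ\rho$ is smooth on an open set $V\subset E$, then $f$ is smooth on $\rho(V)$. Indeed the derivatives descend, and they stay continuous because $\rho$ is open. The same holds for any such surjection in place of $\rho$.
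\end{itemize}

For a continuous curve $\xi\colon[0,1]\to E$, let $g_\tau$ be the flow of $\rho\xi_\tau$, and put $\Ev(\xi)=\Ev(\rho\xi)=g_1$.

\begin{defi}
For a closed Lie subalgebra $\fa\subset\cF$, the \textbf{group of flows} is $\Inn(\fa)=\Ev\big(C([0,1],\fa)\big)\subset\Diff(M)$.
\end{defi}

It is a group, since curves can be concatenated and reversed. The equation
\begin{equation}\label{eq:tr}
\partial_\tau\eta+[\xi,\eta]=f
\end{equation}
is a linear ODE along the flow lines of $\rho\xi$. Its solution operators $U_\xi(\tau,\tau')\colon E\to E$ satisfy $\rho\,U_\xi(\tau,\tau')=(g_\tau g_{\tau'}^{-1})_*\,\rho$, so they preserve $K$. The solution with $\eta_0=0$ has endpoint
\[
D(\xi,f)=\int_0^1U_\xi(1,\tau)f_\tau\,d\tau .
\]
The map $D$ is smooth. Differentiating \eqref{eq:tr} shows that its derivatives of order at most $j$, with values in the Sobolev space $H^s$, are bounded on bounded subsets of $C([0,1],H^{s+j+1})\times L^1([0,1],H^{s+j+1})$. If $\xi$ depends on a parameter $\mu$, then
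\begin{equation}\label{eq:var}
\mu\mapsto\Ev(\xi)\quad\text{has velocity}\quad\rho D(\xi,\partial_\mu\xi).
\end{equation}

We view $y\in\RR^k$ as a constant section, and write $\phi_y$ for the time-one flow of $\rho(y)$.

\begin{lem}\label{lem:A}
There are a ball $\Omega\subset\RR^k$ around $0$ and smooth matrix functions $A,A'$ on $M\times\Omega$, with $A$ invertible, such that
\[
\partial_{y_j}\phi_y(x)=\sum_lA_{lj}\,X_l(\phi_y(x)),\qquad
d\phi_y(X_j(x))=\sum_lA'_{lj}\,X_l(\phi_y(x)).
\]
Further, if $y\in\Omega$ and $\phi_y(x)=x$, then $\rho(y)$ vanishes at $x$.
\end{lem}

\begin{proof}
As $j$-th columns take the values at $\phi_y(x)$ of $D(y,e_j)$ and of $U_y(1,0)e_j$. Then $A(x,0)=1$. For the last claim, embed $M$ in a Euclidean space and extend the $X_i$ with compact support. For small $y$ the Lipschitz constant of $\rho(y)$ is less than $2\pi$,. By Yorke's theorem \cite{Yo}, every nonconstant periodic orbit then has period greater than $1$.
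\end{proof}

For $u\in E$ near $0$, the map $g_u(x)=\phi_{u(x)}(x)$ is a diffeomorphism. A path $g_{u_\lambda}$ has velocity $\rho\omega$ if
\begin{equation}\label{eq:pt}
A(x,u_\lambda(x))\,\partial_\lambda u_\lambda(x)=\omega_\lambda(g_{u_\lambda}(x)).
\end{equation}
This equation gives $\omega$ in terms of $u$. Read as an ODE for each $x$, with $u_0=0$, it also gives $u$ in terms of a small $\omega$. Both operations are continuous.

\begin{lem}\label{lem:htpy}
Let $\cO$ be a neighborhood of $0$ in $C([0,1],E)$. Let $\omega^0,\omega^1$ be smooth curves, close enough to $0$, with $\Ev(\omega^0)=\Ev(\omega^1)$. Then there is a smooth family of curves in $\cO$, on which $\Ev$ is constant, that joins $\omega^0$ to $\omega^1$ modulo $K$.
\end{lem}

\begin{proof}
Let $g^0,g^1$ be the two flows. The loop $(g^0_\lambda)^{-1}g^1_\lambda$ has velocity $\rho U_{\omega^0}(0,\lambda)(\omega^1-\omega^0)$. So it equals $g_{u_\lambda}$ with $u_0=0$ and with $u,\partial_\lambda u$ small. Since $g_{u_1}=\mathrm{id}$, Lemma \ref{lem:A} gives $g_{\mu u_1}=\mathrm{id}$ for all $\mu\in[0,1]$. Take the velocities of the paths $\lambda\mapsto g^0_\lambda\, g_{\mu u_\lambda}$, lifted to $E$ by means of \eqref{eq:pt} and $U_{\omega^0}$.
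\end{proof}

\subsection{The main theorem}\label{ss:main}

To treat quotients we also need certain subalgebras.

\begin{defi}
A chain $\fa_1\subset\dots\subset\fa_d=\cF$ of closed Lie subalgebras is \textbf{admissible} if, for some choice of generators of $\cF$, each $\fa_i$ is invariant under $\Inn(\fa_i)$ and under all $\phi_y$.
\end{defi}

The chain consisting of $\cF$ alone is always admissible. The proof of the next theorem occupies Appendix \ref{app}.

\begin{thm}\label{thm:main}
Let $\cF$ be a singular foliation on a closed manifold $M$. Let $\fa$ be $\cF$, or more generally a member of an admissible chain. Then $\Inn(\fa)$ has the structure of a connected regular Fr\'echet Lie group such that:
\begin{itemize}
\item[i)] the inclusion $\Inn(\fa)\to\Diff(M)$ is smooth, and its derivative identifies the Lie algebra with the Fr\'echet Lie algebra $\fa$;
\item[ii)] $\Ev\colon C([0,1],\fa)\to\Inn(\fa)$ is smooth.
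\end{itemize}
Moreover $\Inn(\cF)$ has a chart $\Psi$ at the unit, defined near $0\in\cF$, whose restriction to each $\fa_i$ is a chart of $\Inn(\fa_i)$.
\end{thm}

A continuous morphism from the Lie algebra of a simply connected Lie group to that of a regular Lie group integrates uniquely \cite[Thm.~8.1]{Mi}. Coverings of regular Lie groups are regular. Hence:

\begin{cor}\label{cor:lie2}
The universal cover of $\Inn(\cF)$ defines a functor from singular foliations on closed manifolds, with continuous Lie algebra morphisms, to regular Lie groups. This functor is fully faithful.
\end{cor}

\begin{ex}\label{ex:cusp}
Place the cusp $Z=\{0\le x\le1,\ 0\le y\le e^{-1/x}\}$ in a torus, and let $f$ be a smooth function with support $Z$. For $\cF=\langle f\partial_x,f\partial_y\rangle$, the space $K$ consists of the sections that are flat on $Z$. Whitney jets on $Z$ have no continuous linear extension operator \cite{Ti}, so $K$ is not complemented in $E$. For this reason the proof never chooses a splitting of $\rho$: all estimates are made in $E$, using only operators that preserve $K$.
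\end{ex}

\begin{rem}
Suppose $M$ is not compact, and let $\chi\in C_c^\infty(M)$. Then $\chi\cF$ is a singular foliation, which extends by zero to the double of a compact domain. So the compactly supported flows of $\cF$ form an increasing union of regular Fr\'echet Lie groups. We do not construct charts on this union.
\end{rem}

\subsection{The holonomy groupoid as a quotient}\label{ss:hol}

We use the terminology of \cite{AS} and \cite[\S1.1]{GZ}. Consider $M\times\Omega$ with source $(x,y)\mapsto x$ and target $(x,y)\mapsto\phi_y(x)$. It is a bisubmersion, by Lemma \ref{lem:A} and the symmetry $(x,y)\mapsto(\phi_y(x),-y)$. It generates a source connected atlas. Thus an arrow of $\cH(\cF)$ is a point in a composition of copies of $M\times\Omega$, and two points are identified when they carry a common local diffeomorphism.

By \eqref{eq:pt}, each $g\in\Inn(\cF)$ is a finite product of maps $g_u$. So it is carried near each $x\in M$ by a unique arrow $[g]_x$ with source $x$.

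\begin{prop}\label{prop:hol}
The map $\Inn(\cF)\ltimes M\to\cH(\cF)$, $(g,x)\mapsto[g]_x$, is a continuous, open and surjective groupoid morphism.
\end{prop}

\begin{proof}
It is a morphism by uniqueness. It is surjective because the arrows $[\phi_y]_x$ generate $\cH(\cF)$. By right translation it suffices to check continuity and openness where $g$ is the unit. Nearby, $g$ is the endpoint of a ray in the chart $\Psi$, so \eqref{eq:pt} gives $g=g_u$ with $u\to0$ as $g\to\mathrm{id}$. Then $[g]_x$ is the class of $(x,u(x))$, which proves continuity. Openness follows by taking $g=\phi_y$, since quotient maps from bisubmersions are open \cite[Lemma 3.1]{GZ2}.
\end{proof}

\section{Quotients and Lie 2-group actions}

In this section $\pi\colon P\to M$ is a surjective submersion with connected fibers between closed manifolds. We fix a singular foliation $\cF$ on $P$ with
\[
[\Gamma(\ker d\pi),\cF]\subset\Gamma(\ker d\pi)+\cF .
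\]
Let $\fp$ consist of the $\pi$-projectable elements of $\cF$, and put $\fn=\cF\cap\Gamma(\ker d\pi)$. By \cite[Lemma A.1]{GZ}, $\fp$ generates the module $\cF$, and $\cF_M=\pi_*\fp$ is a singular foliation on $M$.

\subsection{The extension of Lie groups}

\begin{thm}\label{thm:quot}
$\Inn(\fp)$ and $\Inn(\fn)$ are regular Lie groups. Projection of diffeomorphisms is a smooth, open and surjective morphism
\[
\Pi\colon\Inn(\fp)\to\Inn(\cF_M).
\]
Its kernel is an embedded Lie subgroup with identity component $\Inn(\fn)$.
\end{thm}

\begin{proof}
Choose the generators in $\fp$. The subalgebras $\fn$ and $\fp$ are closed in $\cF$, and they are preserved by every projectable element of $\Inn(\cF)$. So $\fn\subset\fp\subset\cF$ is admissible and Thm.~\ref{thm:main} applies.

The surjection $\pi_*\colon\fp\to\cF_M$ is continuous by the closed graph theorem, and $\Pi\circ\Ev=\Ev\circ\pi_*$. In each of our groups $\Ev$ has a smooth local section $\sigma$, which sends $\Psi(X)$ to the velocity of $\lambda\mapsto\Psi(\lambda X)$. Hence $\Pi$ is smooth. It is open and surjective because $\pi_*$ is so on continuous curves.

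It remains to show that any $g\in\ker\Pi$ near the unit is near the unit of $\Inn(\fn)$. Let $g_\lambda$ be the ray from the unit to $g$. Then $\lambda\mapsto\sigma(\Pi g_\lambda)$ is a small smooth curve in $C([0,1],\cF_M)$ vanishing at both ends. Lift it to a small smooth curve in $C([0,1],\fp)$. After subtracting the linear interpolation of its end values, the lift vanishes at both ends too. Applying $\Ev$ gives a small loop $k_\lambda$ at the unit with $\Pi k_\lambda=\Pi g_\lambda$. The path $k_\lambda^{-1}g_\lambda$ ends at $g$, and its velocity is a small curve in $\fn$.
\end{proof}

\begin{rem}\label{rem:xi}
Since the generators lie in $\fp$, every arrow of $\cH(\cF)$ has the form $[g]_p$ with $g\in\Inn(\fp)$. The morphism $\Xi\colon\cH(\cF)\to\cH(\cF_M)$ of \cite[\S1.2]{GZ} is obtained by composing the source and target of a bisubmersion with $\pi$. Hence $\Xi([g]_p)=[\Pi g]_{\pi(p)}$, so $\Xi$ is induced by the Lie group morphism $\Pi$.
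\end{rem}

\subsection{A Fr\'echet Lie 2-group acting on the holonomy groupoid}

Suppose now that $\pi$ is the quotient map of a free action of a compact connected Lie group $G$, whose infinitesimal generators $v$ satisfy $[v,\cF]\subset\cF$. Lifting $[v,\cdot]$ to $E$ and solving along flow lines, as in \eqref{eq:tr}, shows that $G$ acts smoothly on $\cF$. It preserves $\fn$, and $\gamma\,\Ev(\xi)\,\gamma^{-1}=\Ev(\gamma_*\xi)$ for $\gamma\in G$. So $G$ acts smoothly on $N=\Inn(\fn)$ by conjugation.

The Lie group $\widehat G=N\rtimes G$ acts on $P$, preserving $\cF$ and each fiber of $\pi$. Its normal subgroup $N$ defines a Lie 2-group $N\rtimes\widehat G\rightrightarrows\widehat G$, in which $(n,a)$ is an arrow from $a$ to $na$. This follows the construction of \cite[\S3.2]{GZ}, with $N$ in place of a subgroup of $G$.

By \cite{D2,AZ1}, the source fibers of $\cH(\cF)$ are manifolds. The tangent space at an arrow with target $p$ is $\cF_p=\cF/I_p\cF$, where $I_p$ is the ideal of functions vanishing at $p$. Connectedness below refers to these manifolds.

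\begin{prop}\label{prop:2gp}
The formula
\[
(n,a)\star[g]_p=[n\,a\,g\,a^{-1}]_{a(p)}
\]
defines a 2-group action on $\cH(\cF)$ whose orbits lie in the fibers of $\Xi$. If $\ker\Xi$ is source connected, the orbits are the fibers.
\end{prop}

\begin{proof}
The formula is well defined, because a symmetry of $\cF$ induces an automorphism of $\cH(\cF)$. It is a group action. It is a groupoid morphism because
\[
\big(n'(na)g'(na)^{-1}\big)\big(naga^{-1}\big)=n'n\,a\,g'g\,a^{-1}.
\]
It preserves $\Xi$ by Rem.~\ref{rem:xi}.

On source fibers, the derivative of $\Xi$ is the surjection $\cF_p\to(\cF_M)_{\pi(p)}$. We claim that $\fn$ spans its kernel. Let $X\in\fp$ represent an element of the kernel. Then $\pi_*X=\sum f_i\,\pi_*X_i$ with $f_i(\pi(p))=0$. So $X-\sum(f_i\circ\pi)X_i$ lies in $\fn$ and has the same class as $X$, proving the claim. Therefore left multiplication by $N$ has open orbits on each source fiber of $\ker\Xi$.

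Two arrows in one fiber of $\Xi$ can be given the same source by acting with $G$. They then differ by left multiplication with an arrow of $\ker\Xi$. If $\ker\Xi$ is source connected, this arrow has the form $[n]_p$ with $n\in N$.
\end{proof}

\appendix
\section{Appendix}\label{app}

We keep the notation of \S\ref{ss:back} and fix an admissible chain. The \emph{distinguished subspaces} of $E$ are $K$ and the $\rho^{-1}(\fa_i)$.

Fix an integer $m>\frac12\dim M$ and put $b=m+2$. The norm $\|\cdot\|_s$ of $H^s=H^s(M,\RR^k)$ is defined by the $L^2$ norms of the derivatives $\partial^\alpha$, $|\alpha|\le s$. These are products of members of a fixed finite family of vector fields spanning $TM$. A \emph{level} is an integer $s\ge b$.

Let $K^s$ be the closure of $K$ in $H^s$. Then $\cF=\varprojlim H^s/K^s$. The map $\cF\to H^b/K^b$ is injective, since $\rho$ is continuous on $H^b$. At level $s$, the sign $\equiv$ means equality modulo $K^s$.

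\subsection{Smoothing along the leaves}

For a word $I=(i_1,\dots,i_p)$ put $X_I=X_{i_1}\cdots X_{i_p}$, acting on $E$ componentwise.

\begin{lem}\label{lem:S}
There is a smooth family of operators $S_\tau$ on $E$, $0\le\tau\le1$, preserving the distinguished subspaces, such that $S_0=1$ and, for all $s\geq 0$,
\begin{gather*}
\|\partial_\tau^jS_\tau a\|_s\le C\|a\|_{s+j},\\
\|a-S_\tau a\|_m+\|\tau\partial_\tau S_\tau a\|_m\le C\tau^2\|a\|_b,\\
\tau^{|I|}\big(\|X_IS_\tau a\|_s+\|X_I\,\tau\partial_\tau S_\tau a\|_s\big)\le C\|a\|_s .
\end{gather*}
The constants do not depend on $\tau$.
\end{lem}

\begin{proof}
Choose an even $\vartheta\in C_c^\infty(\Omega)$ with integral $1$, and put
\[
S_\tau=\int U_{\tau y}(0,1)\,\vartheta(y)\,dy .
\]
The distinguished subspaces are closed and invariant under each $U_{\tau y}(0,1)$, hence under $S_\tau$. The operator $S_\tau$ has the form
\[
a\mapsto\int k(x,y,\tau)\,a(\phi_{\tau y}(x))\,dy ,
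\]
with $k$ smooth and compactly supported in $y\in\Omega$. Operators of this form are bounded on every $H^s$, uniformly in $\tau$. The first estimate follows by differentiating under the integral. The second is Taylor's formula, since $\partial_\tau S_\tau=0$ at $\tau=0$.

Consider the function $a(\phi_{\tau y}(x))$. On it, $\tau\partial_\tau$ acts as $\sum y_j\partial_{y_j}$. By Lemma \ref{lem:A}, $\tau X_i$ acts as $\sum_j(A^{-1}A')_{ji}(x,\tau y)\,\partial_{y_j}$. Integrating by parts, we see that the above class of operators is stable under $\tau\partial_\tau$ and under $\tau X_i$. This gives the third estimate.
\end{proof}

\begin{lem}
There are operators $P_i\colon H^b\to E$ of finite rank, $i\ge0$, preserving the distinguished subspaces, such that $P_0=0$ and
\[
\|P_ia\|_b\le2\|a\|_b,\qquad\|a-P_ia\|_m\le4^{-i}\|a\|_b .
\]
\end{lem}

\begin{proof}
The closures of the distinguished subspaces form a finite flag in the Hilbert space $H^b$. Choose an orthonormal basis adapted to it. Since $H^b\to H^m$ is compact, the orthogonal projection $a\mapsto\sum(a,e)_b\,e$ onto sufficiently many basis vectors satisfies the estimates with room to spare. In the second factor of each term, replace $e$ by a nearby vector of the smallest distinguished subspace whose closure contains $e$.
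\end{proof}

Let $(\psi_i)_{i\ge0}$ be a partition of unity on $(0,1]$ such that $\psi_i$ is supported in $(2^{-i-1},2^{-i+1})$ and $|\tau\psi_i'|\le C$. In particular $\psi_0=1$ near $\tau=1$. Let $\chi\colon\RR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $t\ge1$ define
\begin{gather*}
Q^t_\tau=1-\sum_i\chi(t-i)\,\psi_i(\tau)\,(1-P_i),\\
L^t_\tau=S_\tau Q^t_\tau,\qquad W^t_\tau=1-L^t_\tau,\qquad (J^tv)_\tau=\partial_\tau W^t_\tau v .
\end{gather*}
We often omit $t$ and $\tau$. We have $Q=1$ for small $\tau$ and $Q=0$ near $\tau=1$. So $Jv$ is a smooth curve with integral $v$, vanishing at both ends. The map $J^t$ is bounded from $H^{s+1}$ to $C([0,1],H^s)$. Our provisional charts are
\[
\Phi^t(v)=\Ev(J^tv).
\]

Put $\delta(t)=2^{2-t}$. For $\tau\ge\delta(t)$, the operator $Q=\sum\psi_iP_i$ has finite rank and $\partial_tW=0$.

We use the following norms, which depend on $\tau$:
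\[
|a|_{s,\ell}=\sum_{|I|\le\ell}\tau^{|I|}\|X_Ia\|_s,\qquad
\nm a_{s,\ell}=|a|_{s,\ell}+\tau^{-2}\|a\|_m .
\]
From now on, constants $C$ may depend on $s$ and $\ell$, but not on $\tau$ or $t$. Constants $C'$ may also depend on $t$, in a locally bounded way, \emph{except when $s=b$}: then they too are independent of $t$.

The two lemmas give, at every level,
\begin{gather}
\nm{\tau Ja}_{s,\ell}+\nm{\partial_tWa}_{s,\ell}\le C'\|a\|_s,\label{eq:W1}\\
|La|_{s,\ell}\le C\,\mathbf 1_{\tau\le\delta(t)}\|a\|_s+C'\|a\|_b,\qquad
\|Wa\|_m\le C\tau^2\|a\|_b.\label{eq:W2}
\end{gather}
Here one uses that $1-Q$, $\tau\partial_\tau Q$ and $\partial_tQ$ are uniformly bounded on $H^b$, and have norm at most $C\tau^2$ from $H^b$ to $H^m$.

By interpolation, $\tau\|a\|_{m+1}\le C(\|a\|_m+\tau^2\|a\|_b)$. Therefore
\begin{equation}\label{eq:low}
|a|_{m,\ell}\le C\tau^2\nm a_{b,\ell},\qquad|a|_{m+1,\ell}\le C\tau\nm a_{b,\ell}.
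\end{equation}
The Leibniz rule and Moser's product estimate \cite[\S13.3]{Ta} give
\[
|aa'|_{s,\ell}\le C\big(|a|_{m,\ell}|a'|_{s,\ell}+|a|_{s,\ell}|a'|_{m,\ell}\big)
\]
for pointwise products. The bracket differentiates only along the $X_i$, which costs a factor $\tau^{-1}$. Hence
\begin{equation}\label{eq:br}
\nm{[a,a']}_{s,\ell}\le C\tau\big(\nm a_{b,\ell+1}\nm{a'}_{s,\ell+1}+\nm a_{s,\ell+1}\nm{a'}_{b,\ell+1}\big).
\end{equation}

\subsection{The linearized problem}

Let $E^{s,\infty}\subset H^s$ be the completion of $E$ for all the norms $\|X_Ia\|_s$. We consider three Fr\'echet spaces of curves $(0,1]\to E^{s,\infty}$:
\begin{itemize}
\item $\cA^s$ consists of the measurable curves with $\|\zeta\|_{s,\ell}:=\int_0^1\nm{\zeta_\tau}_{s,\ell}\,d\tau<\infty$ for all $\ell$;
\item $\cK^s\subset\cA^s$ consists of those with values in the closure of $K$;
\item $\cB^s$ consists of the continuous curves with $\sup_\tau\nm{\eta_\tau}_{s,\ell}<\infty$ for all $\ell$. They tend to $0$ in $H^m$ as $\tau\to0$.
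\end{itemize}

Let $v\in H^s$ with $\|v\|_b<1$, and put $\xi=J^tv$. By \eqref{eq:W1} and \eqref{eq:br}, $[\xi,\cdot]$ maps $\cB^s$ to $\cA^s$. Given $f\in\cA^s$, we look for $Y\in H^s$ and $\eta\in\cB^s$ with
\begin{equation}\label{eq:lin}
JY+\partial_\tau\eta+[\xi,\eta]=f,\qquad\eta_1=0 .
\end{equation}
In view of \eqref{eq:var}, this splits a variation $f$ of the path $\xi$ into a part tangent to the image of $J$ and a homotopy.

Put $\zeta=f-[\xi,\eta]\in\cA^s$. Integrating in $\tau$ shows that \eqref{eq:lin} is equivalent to
\[
Y=\int_0^1\zeta,\qquad\eta=h\zeta:=L\int_0^\tau\zeta-W\int_\tau^1\zeta,\qquad(1+T)\zeta=f,
\]
where $T\zeta=[\xi,h\zeta]$. By \eqref{eq:W2}, $h$ is continuous from $\cA^s$ to $\cB^s$. Write $T=T_0+T_1$, where
\[
T_0\zeta=\Big[\xi,L\int_0^\tau\zeta\Big],\qquad T_1\zeta=-\Big[\xi,W\int_\tau^1\zeta\Big].
\]
The operator $T_1$ loses one unit of $\ell$, but it is of Volterra type. The operator $T_0$ is smoothing in $\ell$. Indeed $\|\int_0^\tau\zeta\|_m\le\tau^2\|\zeta\|_{b,0}$, so \eqref{eq:W1}, \eqref{eq:W2} and \eqref{eq:br} give
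\begin{equation}\label{eq:T0}
\begin{aligned}
\|T_0\zeta\|_{b,\ell}&\le C\|v\|_b\|\zeta\|_{b,0},\\
\|T_0\zeta\|_{s,\ell}&\le C\delta(t)\|\zeta\|_{s,0}+C'(1+\|v\|_s)\|\zeta\|_{b,0}.
\end{aligned}
\end{equation}
The operators $P_i$ were introduced in order to obtain the factor $\delta(t)$.

\begin{lem}\label{lem:R}
The operator $1+T_1$ has an inverse $R$ on $\cA^s$, which preserves $\cK^s$. It satisfies $\|Rf\|_{b,\ell}\le C\|f\|_{b,\ell+1}$ and
\[
\|Rf\|_{s,\ell}\le C\|f\|_{s,\ell+1}+C'(1+\|v\|_s)\|f\|_{b,\ell+1}.
\]
\end{lem}

\begin{proof}
Assume first that $v\in E$ and that $f$ is a continuous curve in $E$. In terms of $z=\int_\tau^1\zeta$, the equation $(1+T_1)\zeta=f$ reads
\begin{equation}\label{eq:z}
-\partial_\tau z=f+[\xi,Wz]=f+[\xi,z]-[\xi,Lz],\qquad z_1=0 .
\end{equation}
Away from $\tau=0$, the last term is bounded on every level. So Picard iteration around \eqref{eq:tr} gives a unique solution with values in $E$. It has values in $K$ if $f$ does.

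To estimate it, let $Z=\rho(\xi)$, and let $\nabla=\partial^\alpha X_I$ with $|\alpha|\le s$ and $|I|\le\ell$.

\smallskip
\noindent{\bf Claim:} \emph{For all $a\in E$,}
\[
\tau^{|I|}\big\|\nabla[\xi,a]-Z\nabla a\big\|_0\le C\tau\big(\nm\xi_{b,\ell+1}\nm a_{s,\ell}+\nm\xi_{s,\ell+1}\nm a_{b,\ell}\big).
\]
The expression $[\xi,a]-Za$ contains no derivative of $a$. By involutivity, $[X_I,Z]a$ is a combination, with smooth coefficients, of products $(X_{I'}\xi)(X_{I''}a)$ with $|I'|,|I''|\le|I|$ and $|I'|+|I''|\le|I|+1$. Both are bounded by the product estimate and \eqref{eq:low}. There remains $[\partial^\alpha,Z]X_Ia$. For it use \eqref{eq:low} and the commutator estimate \cite[\S13.3]{Ta}
\[
\|[\partial^\alpha,Z]u\|_0\le C\big(\|\xi\|_{m+1}\|u\|_s+\|\xi\|_s\|u\|_{m+1}\big).
\]
The claim follows.

\smallskip
Apply it to $a=Wz=z-Lz$. By \eqref{eq:W1} and \eqref{eq:low} we have $\|\xi\|_m\le C\tau$ and $\|\xi\|_{m+1}\le C$. The first bound gives $\tau^{|I|}\|Z\nabla Lz\|_0\le C|Lz|_{s,\ell+1}$, and the second bounds the divergence of $Z$. So, by \eqref{eq:W2},
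\begin{gather*}
-\partial_\tau\nabla z=Z\nabla z+\nabla f+r,\\
\tau^{|I|}\|r\|_0\le C|z|_{s,\ell}+C'(1+\|v\|_s)|z|_{b,\ell}.
\end{gather*}
Take the $L^2$ product with $\nabla z$ and integrate from $\tau$ to $1$. Since $\tau^{|I|}$ is nondecreasing,
\[
|z_\tau|_{s,\ell}\le\int_\tau^1\Big(C|f|_{s,\ell}+C|z|_{s,\ell}+C'(1+\|v\|_s)|z|_{b,\ell}\Big).
\]
Gronwall's inequality, applied first with $s=b$, yields $|z|_{b,\ell}\le C\|f\|_{b,\ell}$ and then
\[
|z|_{s,\ell}\le C\|f\|_{s,\ell}+C'(1+\|v\|_s)\|f\|_{b,\ell}.
\]
Inserting these bounds, with $\ell+1$ in place of $\ell$, in $Rf=f+[\xi,Wz]$ gives the estimates.

They extend $R$ to all $f\in\cA^s$ by density. The resolvent identity $R-\widetilde R=R(\widetilde T_1-T_1)\widetilde R$ extends it to all $v\in H^s$.
\end{proof}

By \eqref{eq:T0} and Lemma \ref{lem:R} there is $r_0\in(0,1)$, \emph{independent of $t$}, such that
\[
\|RT_0\zeta\|_{b,0}\le\tfrac14\|\zeta\|_{b,0}\qquad\text{whenever }\|v\|_b<r_0.
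\]
Put $B^s=\{v\in H^s:\|v\|_b<r_0\}$. Since $\delta(t)\to0$, there are integers $1=t_b\le t_{b+1}\le\cdots$ such that, for $v\in B^s$ and $t\ge t_s$,
\[
\|RT_0\zeta\|_{s,0}\le\tfrac14\|\zeta\|_{s,0}+C'(1+\|v\|_s)\|\zeta\|_{b,0}.
\]
By induction,
\begin{equation}\label{eq:pow}
\|(RT_0)^i\zeta\|_{s,0}\le2^{-i}\big(\|\zeta\|_{s,0}+C'(1+\|v\|_s)\|\zeta\|_{b,0}\big)\qquad(t\ge t_s).
\end{equation}
For $q\in\mathbb N\cup\{\infty\}$ define
\[
G_q=\sum_{i<q}(-RT_0)^iR .
\]
For finite $q$ this operator exists at all levels and for all $t$. The operator $G_\infty$ is used at level $s$ only for $t\ge t_s$, and there it is the inverse of $1+T$.

\begin{prop}\label{prop:G}
For $v\in B^s$ the following hold.
\begin{itemize}
\item[i)] We have $\|G_qf\|_{b,0}\le C\|f\|_{b,1}$ and
\[
\|G_qf\|_{s,0}\le C'\big(\|f\|_{s,1}+(1+\|v\|_s)\|f\|_{b,1}\big).
\]
The constants are independent of $q$, except for the second one when $t<t_s$.
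\item[ii)] $G_qf$ is smooth in $(t,v,f)$. The $j$-th derivative of $G_q$ in $v$, as an operator from the norm $\|\cdot\|_{s,\ell+2j+1}$ to the norm $\|\cdot\|_{s,\ell}$, is bounded on bounded sets of $(t,v)$. For $t\ge t_s$ it converges uniformly on such sets, as $q\to\infty$, to the derivative of $G_\infty$.
\item[iii)] $G_q$ preserves $\cK^s$, and the induced operator on $\cA^s/\cK^s$ depends on $v$ only modulo $K^s$.
\end{itemize}
In particular, for $t\ge t_s$ equation \eqref{eq:lin} has a unique solution, and $Y\in K^s$ if $f\in\cK^s$.
\end{prop}

\begin{proof}
Item i) follows from \eqref{eq:T0}, Lemma \ref{lem:R} and \eqref{eq:pow}.

For ii), note that $T_0$ and $T_1$ are linear in $v$ and smooth in $t$. By the resolvent identity $R$ is smooth, and its $j$-th derivative in $v$ is a sum of products of $j+1$ factors $R$ and $j$ factors $T_1$. So it loses $2j+1$ units of $\ell$. As $T_0$ is smoothing, every derivative of $RT_0$ is bounded from $\|\cdot\|_{s,0}$ to every $\|\cdot\|_{s,\ell}$. The $j$-th derivative of $(RT_0)^i$ has at most $i^j$ terms. In each term the undifferentiated factors form at most $j+1$ strings, to which \eqref{eq:pow} applies. Hence this derivative is $O(i^j2^{-i})$.

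For iii), observe that $T_0,T_1,R$ preserve $\cK^s$, and that $T_0,T_1$ map $\cA^s$ into $\cK^s$ when $v\in K^s$. Then use the resolvent identity once more.
\end{proof}

\subsection{Charts of finite regularity}

Let $\alpha=(c,\omega)\in\RR\times E$. We want to move $v$ so that, while $t$ moves with speed $c$, the point $\Phi^t(v)$ has velocity $\rho\omega$. Put
\begin{gather*}
f_\alpha=\psi_0'\,\omega+[\xi,\psi_0\,\omega+c\,\partial_tWv],\qquad Y^q_\alpha(t,v)=\int_0^1G_qf_\alpha,\\
\eta^q_\alpha=\psi_0\,\omega+c\,\partial_tWv-hG_qf_\alpha,\qquad e^q_\alpha=f_\alpha-(1+T)G_qf_\alpha .
\end{gather*}
Then $\eta^q_\alpha\in\cB^s$ takes the value $\omega$ at $\tau=1$, and
\begin{equation}\label{eq:Y}
c\,\partial_tJv+JY^q_\alpha=\partial_\tau\eta^q_\alpha+[\xi,\eta^q_\alpha]-e^q_\alpha .
\end{equation}
We drop the index $q$ when $q=\infty$; in that case the error $e_\alpha$ is zero.

Since $\partial_tW$ vanishes for $\tau\ge\delta(t)$, Prop.~\ref{prop:G} gives
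\begin{equation}\label{eq:Yest}
\begin{aligned}
\|Y^q_\alpha\|_b&\le C\big(\|\omega\|_{b+2}+|c|\,\delta(t)\|v\|_b^2\big),\\
\|Y^q_\alpha\|_s&\le C'(1+\|v\|_s)\big(\|\omega\|_{s+2}+|c|\big).
\end{aligned}
\end{equation}
The $Y^q_\alpha$ are smooth vector fields on $B^s$. By Prop.~\ref{prop:G} iii) they descend modulo $K^s$, both in $v$ and in $\omega$, and so do their flows. By the second estimate, an integral curve starting in $B^s$ stays in $B^s$ for as long as it exists in $B^b$.

\begin{lem}\label{lem:bracket}
For $t\ge t_s$, the vector fields $\cY_\alpha=c\,\partial_t+Y_\alpha$ satisfy
\[
[\cY_{(c,\omega)},\cY_{(c',\omega')}]\equiv Y_{(0,[\omega,\omega'])} .
\]
\end{lem}

\begin{proof}
Call the two indices $\alpha,\beta$, and regard $\xi,\eta_\alpha,\eta_\beta$ as functions of $(t,v)$. Then \eqref{eq:Y} reads $\cY_\alpha\xi=\partial_\tau\eta_\alpha+[\xi,\eta_\alpha]$. Put
\[
\eta=\cY_\alpha\eta_\beta-\cY_\beta\eta_\alpha+[\eta_\alpha,\eta_\beta]\in\cB^s ,
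\]
so that $\eta_1=[\omega,\omega']$. Differentiating and antisymmetrizing, we get
\[
J[\cY_\alpha,\cY_\beta]=\partial_\tau\eta+[\xi,\eta]+\Big([[\xi,\eta_\alpha],\eta_\beta]+[\eta_\alpha,[\xi,\eta_\beta]]-[\xi,[\eta_\alpha,\eta_\beta]]\Big).
\]
The last term lies in $\cK^s$, by \eqref{eq:br} and the Jacobi identity modulo $K$. So the pair $\big([\cY_\alpha,\cY_\beta],\ \psi_0[\omega,\omega']-\eta\big)$ solves \eqref{eq:lin} with $f=f_{(0,[\omega,\omega'])}$ modulo $\cK^s$. Conclude by the last statement of Prop.~\ref{prop:G}.
\end{proof}

We now fix the domains. Since $\int_1^\infty\delta<\infty$, by \eqref{eq:Yest} there is $r<r_0/4$ with the following property. Consider a solution of
\begin{equation}\label{eq:moser}
\partial_tv=Y^q_{(1,0)}(t,v),
\end{equation}
where $q\in\mathbb N\cup\{\infty\}$ may change at integer times. If $\|v\|_b<2r$ initially, then the solution exists forwards and backwards on $[1,\infty)$, and $\|v\|_b$ at most doubles.

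For $\omega\in C([0,1],E)$ solve
\[
\partial_\lambda v=Y_{(0,\omega_\lambda)}(t,v),\qquad v(0)=0,
\]
and put $\kappa_t(\omega)=v(1)$. Let $\cO=\{\omega:\sup_\lambda\|\omega_\lambda\|_{b+2}<r'\}$, with $r'$ so small that these solutions exist and satisfy $\|v\|_b<r/2$ for all $t$. Then $\kappa_t\colon\cO\to H^s$ is smooth for $t\ge t_s$.

\begin{lem}\label{lem:kappa}
Let $t\ge t_s$ and $\omega\in\cO$.
\begin{itemize}
\item[i)] If $s\ge b+2$, then $\Phi^t(\kappa_t\omega)=\Ev(\omega)$.
\item[ii)] Let $v_\lambda$ be a smooth curve in $E\cap B^b$ with $v_0=0$. If $\Phi^t(v_\lambda)$ has velocity $\rho\omega$, then $\kappa_t(\omega)\equiv v_1$.
\item[iii)] Modulo $K^s$, the curve $t\mapsto\kappa_t(\omega)$ solves \eqref{eq:moser} with $q=\infty$.
\item[iv)] Modulo $K^s$, $\kappa_t$ is constant on any smooth one-parameter family of smooth curves in $\cO$ on which $\Ev$ is constant.
\end{itemize}
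\end{lem}

\begin{proof}
i) By \eqref{eq:Y} we have $D(\xi,J\partial_\lambda v)=\omega_\lambda$. Apply \eqref{eq:var}, which is valid here because the vector fields are of class $C^2$.

ii) Let $\eta$ solve \eqref{eq:tr} with $f=J\partial_\lambda v$ and $\eta_0=0$. It is smooth and $O(\tau^2)$, hence lies in $\cB^s$. By \eqref{eq:var}, $\eta_1-\omega_\lambda\in K$. The pair $(\partial_\lambda v,\psi_0\eta_1-\eta)$ solves \eqref{eq:lin} with $f=f_{(0,\eta_1)}$. So $\partial_\lambda v\equiv Y_{(0,\omega_\lambda)}$.

iii) and iv) Let $t$ and $\omega$ depend on a parameter $\mu$, and let $v(\lambda,\mu)$ be the solution defining $\kappa_t(\omega)$. Define $\nu$ by
\[
\partial_\lambda\nu+[\omega,\nu]=\partial_\mu\omega,\qquad\nu|_{\lambda=0}=0,
\]
and put $w=\partial_\mu v-Y_{(\partial_\mu t,\nu)}(t,v)$. Then
\[
\partial_\lambda w=d_vY_{(0,\omega)}\,w+[\cY_{(\partial_\mu t,\nu)},\cY_{(0,\omega)}]+Y_{(0,[\omega,\nu])}\equiv d_vY_{(0,\omega)}\,w
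\]
by Lemma \ref{lem:bracket}. As $w=0$ at $\lambda=0$, we get $w\equiv0$. For iii) take $t=\mu$ with $\omega$ fixed, so that $\nu=0$. For iv) keep $t$ fixed, and note that $\nu|_{\lambda=1}\in K$ by \eqref{eq:var}.
\end{proof}

\subsection{Passage to the limit}

The maps $\kappa_t$ share one domain, but each is known to be regular only up to a finite level. We connect them by the flows \eqref{eq:moser} with finite $q$. These flows are invertible at \emph{all} levels, at the price of an error which we can make as small as we like.

Put $V=\{v\in E:\|v\|_b<2r\}$.

\begin{prop}\label{prop:key}
There are a map $\Psi\colon\rho(V)\to\Inn(\cF)$ and smooth maps $\kappa\colon\cO\to\rho(V)\subset\cF$ and $\sigma\colon V\to C([0,1],E)$, with $\Psi(0)=\mathrm{id}$, $\kappa(0)=0$ and $\sigma(0)=0$, such that:
\begin{itemize}
\item[a)] $\sigma(v)$ is a smooth curve, and $\lambda\mapsto\Psi(\lambda\rho v)$ has velocity $\rho\sigma(v)$, which equals $\rho v$ at $\lambda=0$;
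\item[b)] $\Psi(\kappa(\omega))=\Ev(\omega)$;
\item[c)] $\kappa(\sigma(v))=\rho v$ whenever $\sigma(v)\in\cO$;
\item[d)] $\kappa(\omega)$ depends only on $\rho\omega$, and $\kappa$ is constant on the families of Lemma \ref{lem:kappa} iv);
\item[e)] $\kappa$ and $\sigma$ respect each $\fa_i$.
\end{itemize}
\end{prop}

\begin{proof}
We shall choose integers $q_1,q_2,\dots$ and use \eqref{eq:moser} with $q=q_n$ on $[n,n+1]$. Let $\Theta_n$ be the flow from time $1$ to time $n$, and $\Theta_n^{-1}$ the backward flow. They depend only on $q_1,\dots,q_{n-1}$. At every level they are smooth, with all derivatives bounded on bounded sets, and they descend modulo $K^s$. Put
\[
\Psi_n=\Phi^n\circ\Theta_n,\qquad\kappa^n=\Theta_n^{-1}\circ\kappa_n .
\]
For the trajectory $v(t)$ of $v\in V$, equations \eqref{eq:var} and \eqref{eq:Y} show that $t\mapsto\Phi^t(v(t))$ has velocity $\rho u$, where
\[
u(t,v)=-D\big(J^tv(t),\,e^{q_n}_{(1,0)}(t,v(t))\big),\qquad n\le t\le n+1 .
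\]
Note that $u$ vanishes at integer times, since $\partial_tW$ does.

\smallskip
\noindent{\bf Step 1:} \emph{Choice of $q_n$.}

Fix $q_1,\dots,q_{n-1}$ and let $q_n\to\infty$. Consider a level $s$ with $t_s\le n$. By \eqref{eq:Yest}, the trajectories on $[n,n+1]$ issuing from a bounded set stay bounded, uniformly in $q_n$. By Prop.~\ref{prop:G} ii) and Gronwall's inequality, the forward and backward flows on $[n,n+1]$ converge to those with $q=\infty$. This convergence holds with all derivatives, uniformly on bounded sets. In the same sense,
\[
e^{q_n}_{(1,0)}=(1+T)(G_\infty-G_{q_n})f_{(1,0)}\to0\quad\text{in }\cA^s.
\]

By Lemma \ref{lem:kappa} iii), the backward flow with $q=\infty$ carries $\kappa_{n+1}$ to $\kappa_n$ modulo $K^s$. Hence $\kappa^{n+1}\to\kappa^n$ as maps into $H^s/K^s$. For the derivatives of order at most $j$, the convergence is uniform on sets bounded in $C([0,1],H^{s+2j+2})$. Indeed, by Prop.~\ref{prop:G} ii), these derivatives of $\kappa_{n+1}$ are bounded on such sets.

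Likewise, the bounds for $D$ in \S\ref{ss:back} show that $u\to0$ in $H^s$ with its derivatives of order at most $j$. This holds uniformly on sets bounded in $H^{s+j+2}$, provided that $t_{s+j+2}\le n$.

So we can choose $q_n$ such that the following hold for all $s,j\le n$ with $t_{s+j+2}\le n$:
\begin{itemize}
\item the derivatives of order at most $j$ of $\kappa^{n+1}-\kappa^n$, with values in $H^s/K^s$, are bounded by $2^{-n}$ on $\{\omega\in\cO:\sup\|\omega\|_{s+2j+2}\le n\}$;
\item for $n\le t\le n+1$, the derivatives of order at most $j$ of $u(t,\cdot)$, with values in $H^s$, are bounded by $4^{-n}$ on $\{v\in V:\|v\|_{s+j+2}\le n\}$.
\end{itemize}
In each item, directions are measured in the norm defining the set. Any given pair $(s,j)$ is covered for all large $n$.

\smallskip
\noindent{\bf Step 2:} \emph{Definition of $\kappa$, $\Psi$ and $\sigma$.}

For each $s$, the maps $\kappa^n\colon\cO\to H^s/K^s$, $n\ge t_s$, converge locally uniformly with all derivatives. The limits for different $s$ are compatible, so they define a smooth map $\kappa\colon\cO\to\cF$. Since $\|\kappa^n\omega\|_b<r$, its image lies in $\rho(V)$.

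Concatenate the curve $J^1v$ with the curves $u(\cdot,v)|_{[n,n+1]}$, $n\ge1$. Place the first on $[0,\frac12]$ and the others on the intervals $[1-2^{-n},1-2^{-n-1}]$, rescaling the velocities accordingly. By Step 1 this defines a smooth map $\Sigma\colon V\to C([0,1],E)$. It is the limit, with all derivatives, of the partial concatenations $\Sigma_n$, and $\Ev\circ\Sigma_n=\Psi_n$. Each $\Psi_n(v)$ depends only on $\rho v$, so we may define
\[
\Psi(\rho v)=\Ev(\Sigma(v)),\qquad\sigma(v)_\lambda=D\big(\Sigma(\lambda v),\,d\Sigma(\lambda v)v\big).
\]
Define $\sigma_n$ in the same way from $\Sigma_n$. Then $\sigma_n(v)\to\sigma(v)$.

\smallskip
\noindent{\bf Step 3:} \emph{Verification of the properties.}

a) The velocity is given by \eqref{eq:var}. At $\lambda=0$ it is $\rho\int J^1v=\rho v$, because $u$ vanishes to second order at $v=0$.

b) Fix $s=b+3$. By Step 1, the maps $\Sigma_n$ are Lipschitz from bounded subsets of $H^s$ to $C([0,1],H^b)$, uniformly in $n$. So the $\Psi_n$ extend to $\{v\in H^s:\|v\|_b<2r\}$ as an equicontinuous family of maps into $C^0(M,M)$, constant along $K^s$. By Lemma \ref{lem:kappa} i), $\Psi_n(\kappa^n\omega)=\Ev(\omega)$ for $n\ge t_s$. Choose $v\in V$ with $\rho v=\kappa(\omega)$. There are $v_n\to v$ in $H^s$ with $v_n\equiv\kappa^n\omega$. Then
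\[
\Ev(\omega)=\Psi_n(v_n)\to\Psi(\rho v).
\]

c) For large $n$ we have $\sigma_n(v)\in\cO$. Lemma \ref{lem:kappa} ii), applied to the curve $\Theta_n(\lambda v)$, gives $\kappa^n(\sigma_nv)\equiv v$ at level $b$. Let $n\to\infty$, and use that $\cF\to H^b/K^b$ is injective.

d) This holds for each $\kappa^n$ at level $b$, hence for $\kappa$.

e) Put $E_i=\rho^{-1}(\fa_i)$. It is closed under the bracket and is preserved by $S$ and $Q$. By admissibility it is preserved by $U_\xi$ for every curve $\xi$ in $E_i$. The Picard iteration for \eqref{eq:z} therefore stays in $E_i$ when the data do. So, for data in $E_i$, all later constructions take values in the closure of $E_i$ at the relevant level. Since $\fa_i$ is closed in $\cF$, we conclude that $\rho\sigma(v)$ and $\kappa(\omega)$ lie in $\fa_i$ whenever $\rho v$ and $\rho\omega$ do.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:main}}

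We first show that $\Psi$ is injective near $0$. Suppose that $v,v'$ are small and $\Psi(\rho v)=\Psi(\rho v')$. By Prop.~\ref{prop:key} a), $\sigma(v)$ and $\sigma(v')$ are small smooth curves with the same image under $\Ev$. Lemma \ref{lem:htpy} and properties d) and c) give
\[
\rho v=\kappa(\sigma(v))=\kappa(\sigma(v'))=\rho v'.
\]

Use $\Psi$ to transport the manifold structure of a small neighborhood of $0\in\cF$ to a subset of $\Inn(\cF)$. Let $\omega*\omega'$ denote concatenation, after a fixed reparametrization that makes both curves vanish at their ends. Put $\bar\omega_\lambda=-\omega_{1-\lambda}$. Both operations are linear and continuous. By a) and b), near the unit, multiplication, inversion and conjugation by $\Ev(\xi)$ are given in the chart by
\[
\kappa\big(\sigma(v')*\sigma(v)\big),\qquad\kappa\big(\overline{\sigma(v)}\big),\qquad\kappa\big(U_\xi(1,0)\,\sigma(v)\big).
\]
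These expressions are smooth in $v,v'\in E$. Since $\Psi$ is injective they depend only on $\rho v,\rho v'$, so they are smooth on $\cF$. A group with a chart at the unit in which these three operations are smooth has a unique compatible Lie group structure \cite[Thm.~II.2.1]{Ne}. Thus $\Inn(\cF)$ is a Lie group.

The inclusion in $\Diff(M)$ is smooth, because $\Psi\circ\rho=\Ev\circ\sigma$. By a), its derivative at the unit is the inclusion $\cF\to\vX(M)$. This proves i).

By b), $\Ev$ is smooth near $0\in C([0,1],E)$. It is smooth everywhere, since $\Ev(\omega)$ is the product of the $n$ elements $\Ev\big(\frac1n\omega_{(i+\cdot)/n}\big)$, whose arguments are small for large $n$. It descends to a smooth map on $C([0,1],\cF)$. This proves ii), and shows that the group is connected.

For a smooth curve $\omega$ in $\cF$, the flow $\lambda\mapsto\Ev(\lambda\,\omega_{\lambda\,\cdot})$ is therefore a smooth path in $\Inn(\cF)$. By i), its right logarithmic derivative is $\omega$. Hence $\Inn(\cF)$ is regular.

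Finally, by e), the same argument applies to each $\fa_i$, with $\rho^{-1}(\fa_i)$ in place of $E$ and the restriction of $\Psi$ as chart. \qed

\end{document}
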